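\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sch}{\mathbb{S}}

\title[Degrees of fundamental invariants of tensors]
{Degrees of fundamental invariants of tensors and rectangular Kronecker coefficients: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Amanov and Yeliussizov on the smallest degree of an SL-invariant of tensors of odd order, and of their result that the Alon--Tarsi conjecture for Latin cubes implies positivity of rectangular Kronecker coefficients. The proof relies only on textbook representation theory and Bertrand's postulate, and needs no computer calculation. It also improves some of the bounds.
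\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $d \ge 3$ be odd, and let $G = \SL(n)^{\times d}$ act on $V = (\CC^n)^{\otimes d}$, one factor in each direction. Write $\CC[V]^G_m$ for the homogeneous invariant polynomials of degree $m$. This space can be nonzero only when $n$ divides $m$, and its dimension
$$
g_d(n,k) := \dim \CC[V]^G_{nk}
$$
is the generalized {\it Kronecker coefficient} of $d$ rectangles with $n$ rows and $k$ columns. We put $g_d(0,k) := 1$. Following B\"urgisser and Ikenmeyer \cite{bi}, a nonzero homogeneous invariant of least positive degree is called {\it fundamental}.

\subsection{Degree sequences}
Let $\delta_d(n)$ be the degree of a fundamental invariant. Extending results for $d = 3$ from \cite{bi} (see also \cite{lzx}), Amanov and Yeliussizov proved the following.

\begin{theorem}[{\cite[Thm.~1.1]{ay22}}]\label{thm:deg}
For odd $d \ge 3$ the following hold.

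(i) $n \lceil n^{1/(d-1)} \rceil \le \delta_d(n) \le n^2$ for all $n \ge 1$.

(ii) The lower bound is an equality in each of these cases:
\begin{itemize}
\item $1 \le n \le 2^{d-1}$ or $3^{d-1} \le n \le 4^{d-1}$;
\item $n \in \{k^{d-1} - 1,\, k^{d-1}\}$ for an integer $k \ge 2$;
\item $k^{d-1} - \sqrt{k}/2 + 1 \le n \le k^{d-1}$ for an even $k$.
\end{itemize}
Moreover, $\delta_d(n) \in \{3n, 4n\}$ when $2^{d-1} < n \le 3^{d-1}$.
\end{theorem}

\subsection{Latin hypercubes and Kronecker coefficients}
For $n = k^{d-1}$ there is an explicit invariant $F_{d,k}$ of degree $k^d$, recalled in \textsection\,\ref{sec:latin}. Its value at the unit tensor $I_n = \sum_{i=1}^n e_i^{\otimes d}$ is a signed count of Latin hypercubes. We keep the names given in \cite{ay22} to the following assertions.
\begin{itemize}
\item[$A_{d,k}$:] $F_{d,k}(I_{k^{d-1}}) \ne 0$.
\item[$B_{d,k}$:] $g_d(n,k) > 0$ whenever $0 \le n \le k^{d-1}$.
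\item[$C_{d,k}$:] $\delta_d(n) = nk$ whenever $(k-1)^{d-1} < n \le k^{d-1}$.
\item[$C'_{d,k}$:] $\delta_d(n) \in \{nk, n(k+1)\}$ whenever $(k-1)^{d-1} < n \le k^{d-1}$.
\end{itemize}
For even $k$, the assertion $A_{3,k}$ is the analogue for Latin cubes, proposed in \cite{bi}, of the Alon--Tarsi conjecture \cite{at}. The other main result of \cite{ay22} is a chain of implications.

\begin{theorem}[{\cite[\textsection\,1.2]{ay22}}]\label{thm:imp}
For odd $d \ge 3$ and $k \ge 2$ we have
$$
A_{d,k} \implies B_{d,k}, \qquad B_{3,k} \implies B_{d,k}, \qquad B_{d,k} \implies C_{d,k} \text{ and } C'_{d,k-1}.
$$
In particular, $A_{3,k}$ implies $B_{d,k}$, $C_{d,k}$ and $C'_{d,k-1}$ for every odd $d \ge 3$.
\end{theorem}

We reprove both theorems in full. The invariants needed for Theorem~\ref{thm:deg} come from one construction: take Cayley's first hyperdeterminant of the form $\det(x_1 A_1 + \cdots + x_n A_n)$, where the $A_i$ are $k \times k$ matrices. It gives the following.

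\begin{theorem}\label{thm:pos}
Let $k \ge 2$ be even. Then $g_3(n,k) > 0$ in each of these cases:

(i) $n \le 2k$ and $k+1$ is prime;

(ii) $n \le \sqrt{k} + 1$.
\end{theorem}

Theorem~\ref{thm:pos} also sharpens Theorem~\ref{thm:deg}. For instance, $C_{3,k}$ holds whenever $k+1$ is an odd prime; see Corollary~\ref{cor:more}.

\subsection{Earlier proofs}
The proofs in \cite{ay22} have four substantial parts, which we replace as follows.
\begin{enumerate}
\item The implication $A_{d,k} \Rightarrow B_{d,k}$ is derived there from the powers of an exterior form and a long computation with signs of Latin hypercubes. The later paper \cite{ay25} obtains the same expansion from a duality theorem for highest weight vectors. We only restrict $F_{d,k}$ to block diagonal tensors (Lemma~\ref{lem:restrict}).
\item The symmetry of $g_d(n,k)$ and the implication $B_{3,k} \Rightarrow B_{d,k}$ are derived there from chains of Kronecker coefficients, using results of Dvir, Vallejo and Ikenmeyer. A direct proof of the symmetry appeared in \cite{ay23}. We read both facts off a single Schur module (\textsection\,\ref{sec:dim}).
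\item The bound $\delta_d(n) \le n^2$ rests there on a theorem of Bessenrodt and Behns \cite{bb}, and $B_{3,4}$ on a computer calculation. Here both follow from Theorem~\ref{thm:pos}~(i).
\item The range for even $k$ rests there on the cases of the Alon--Tarsi conjecture proved by Drisko \cite{dri} and Glynn \cite{gly10}. Here it follows from Theorem~\ref{thm:pos}~(ii).
\end{enumerate}

\begin{remark}[Sources of the ideas]
Hyperdeterminants of forms were evaluated at determinants in \cite{bi}, and at products of linear forms, assuming the Alon--Tarsi conjecture, by Kumar \cite{kum}. The congruence in Lemma~\ref{lem:glynn} is due to Glynn \cite{gly98, gly10}; we include its short proof. Building a determinant from the cycles of a digraph is a device of Valiant \cite{val}. The vector $w$ in \textsection\,\ref{sec:dim} is the usual highest weight vector of skew Howe duality \cite{howe}.

The use of injective polarization operators in \textsection\,\ref{sec:even} is borrowed from work on the Foulkes--Howe map, by McKay \cite{mck} and especially OpenAI \cite{oai}. The theorem of \cite{oai} says, in dual form, that no nonzero polynomial of degree $n$ on forms of degree $k \ge n(n-1)$ vanishes on all products of linear forms. This would already give Theorem~\ref{thm:pos}~(ii) for $n(n-1) \le k$. We do not use it, since determinants allow a direct argument.
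\end{remark}

\section{Preliminaries}
\subsection{Partitions}
Let $[n] = \{1, \ldots, n\}$. We identify a partition $\lambda$ with its Young diagram and write $\lambda'$ for its conjugate. Sums and multiples of partitions are taken part by part, and $n \times k$ is the partition with $n$ parts equal to $k$. For $\lambda \vdash m$, the irreducible $S_m$-module $[\lambda]$ is self-dual, and $[\lambda'] \simeq [\lambda] \otimes \sgn$.

\subsection{Schur modules}
Let $W$ be a complex vector space of dimension $N$. The Schur module $\Sch_\lambda W$ is the irreducible $\GL(W)$-module of highest weight $\lambda$ if $\lambda$ has at most $N$ parts, and is zero otherwise. We use the following classical facts; see \cite[Lectures 6 and 15]{fh}.
\begin{itemize}
\item[(S1)] (Schur--Weyl duality) $W^{\otimes m} \simeq \bigoplus_{\lambda \vdash m} \Sch_\lambda W \otimes [\lambda]$.
\item[(S2)] (Cauchy formula) $\Sym(W \otimes U) \simeq \bigoplus_\lambda \Sch_\lambda W \otimes \Sch_\lambda U$.
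\item[(S3)] $\Sch_\lambda W$ is the trivial $\SL(W)$-module exactly when $\lambda = N \times k$ for some $k \ge 0$. For $0 \le n \le N$, the $\SL(W)$-modules $\Sch_{n \times k} W$ and $\Sch_{(N-n) \times k} W$ are dual.
\item[(S4)] $\Sch_{n \times k} W$ is the span of the vectors $(w_1 \wedge \cdots \wedge w_n)^{\otimes k}$ in $(\bigwedge^n W)^{\otimes k}$.
\end{itemize}
We also need the standard semigroup property.

\begin{lemma}\label{lem:semi}
Let a group $H$ act linearly on $W$. If $\Sch_\lambda W$ and $\Sch_\mu W$ contain nonzero $H$-invariants, then so does $\Sch_{\lambda + \mu} W$.
\end{lemma}
\begin{proof}
By (S2), $(\Sch_\lambda W)^H$ is the space of $H$-invariant elements of the polynomial ring $\Sym(W \otimes \CC^N)$ that are $\GL(N)$-highest weight vectors of weight $\lambda$. A product of nonzero polynomials is nonzero, and weights add.
\end{proof}

\subsection{Kronecker coefficients}
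The next proposition is the only place where the parity of $d$ matters.

\begin{proposition}\label{prop:model}
Let $d \ge 3$ be odd. If $\CC[V]^G_m \ne 0$, then $n$ divides $m$. For $W = (\CC^k)^{\otimes (d-1)}$ and $H = \SL(k)^{\times (d-1)}$ we have
$$
g_d(n,k) = \dim\, (\Sch_{n \times k} W)^H = \dim \CC[\CC^n \otimes W]^{\SL(n) \times H}_{nk}.
$$
\end{proposition}
\begin{proof}
By (S1) and (S3), the $\SL(r)$-invariants in the $m$-th tensor power of $\CC^r$, or of its dual, form the $S_m$-module $[r \times (m/r)]$ if $r$ divides $m$, and vanish otherwise. Polynomials of degree $m$ are the $S_m$-invariants in the $m$-th tensor power of the dual space. This gives the first claim.

Now let $m = nk$ and $\lambda = n \times k$. The same reasoning gives $g_d(n,k) = \dim\, ([\lambda]^{\otimes d})^{S_m}$. Since $\Sch_\lambda W \simeq ([\lambda] \otimes W^{\otimes m})^{S_m}$, it also shows that both of the other numbers equal $\dim\, ([\lambda] \otimes [\lambda']^{\otimes (d-1)})^{S_m}$. As $d - 1$ is even, $[\lambda']^{\otimes (d-1)} \simeq [\lambda]^{\otimes (d-1)}$.
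\end{proof}

\section{Dimension sequences}\label{sec:dim}

\begin{theorem}\label{thm:dim}
Let $d \ge 3$ be odd, $k \ge 1$ and $N = k^{d-1}$.

(i) Vanishing: $g_d(n,k) = 0$ for $n > N$.

(ii) Symmetry: $g_d(n,k) = g_d(N - n, k)$ for $0 \le n \le N$.

(iii) Lifting: if $b$ is a positive integer and $g_3(n,k) > 0$ for all $n \le b$, then $g_d(n,k) > 0$ for all $n \le b^{(d-1)/2}$.
\end{theorem}
\begin{proof}
We use $g_d(n,k) = \dim\, (\Sch_{n \times k} W)^H$, where $\dim W = N$.

(i) The Schur module is zero for $n > N$.

(ii) The group $H$ acts on $W$ with determinant $1$, so the two Schur modules are dual $H$-modules by (S3). By complete reducibility their invariants have the same dimension.

(iii) We use induction on $d$. For $d \ge 5$ write $W = W_1 \otimes W_2$ and $H = H_1 \times H_2$, where $W_1 = (\CC^k)^{\otimes (d-3)}$ and $W_2 = (\CC^k)^{\otimes 2}$. Put $a = b^{(d-3)/2}$. By induction and by hypothesis,
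\begin{equation}\label{eq:hyp}
(\Sch_{i \times k} W_1)^{H_1} \ne 0 \ \text{ for } i \le a, \qquad (\Sch_{j \times k} W_2)^{H_2} \ne 0 \ \text{ for } j \le b.
\end{equation}
In particular, $a \le \dim W_1$ and $b \le \dim W_2$. Given $n \le ab$, choose any partition $\mu \vdash n$ with at most $a$ rows and at most $b$ columns. With bases $\{e_i\}$ of $W_1$ and $\{f_j\}$ of $W_2$, set
$$
w = \bigwedge_{(i,j) \in \mu} e_i \otimes f_j.
$$
Upper triangular matrices in $\GL(W_1) \times \GL(W_2)$ preserve the span of these $n$ factors, so $w$ is a highest weight vector, of weight $(\mu, \mu')$. By (S4), $w^{\otimes k}$ lies in $\Sch_{n \times k} W$, and there it generates a copy of $\Sch_{k\mu} W_1 \otimes \Sch_{k\mu'} W_2$. Now
$$
k\mu = \sum_j (\mu'_j \times k), \qquad k\mu' = \sum_i (\mu_i \times k),
$$
with $\mu'_j \le a$ and $\mu_i \le b$. By \eqref{eq:hyp} and Lemma~\ref{lem:semi}, both tensor factors contain nonzero invariants. Hence $g_d(n,k) > 0$.
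\end{proof}

Since $\delta_d(n)$ is a multiple of $n$, part (i) gives the lower bound
\begin{equation}\label{eq:lower}
\delta_d(n) \ge n \lceil n^{1/(d-1)} \rceil.
\end{equation}

\section{Latin hypercubes}\label{sec:latin}
Let $N = k^{d-1}$. A {\it slice} of $[k]^d$ in direction $\ell$ is the set of the $N$ cells with a given $\ell$-th coordinate. For a map $\sigma : [k]^d \to [N]$, read its values on each slice in lexicographic order. Let $\sgn_\ell(\sigma)$ be the product of the signs of the $k$ words obtained in direction $\ell$, where a word that is not a permutation has sign $0$. For $X \in (\CC^N)^{\otimes d}$ define
$$
F_{d,k}(X) = \sum_{\sigma_1, \ldots, \sigma_d : [k]^d \to [N]} \sgn_1(\sigma_1) \cdots \sgn_d(\sigma_d) \prod_{a \in [k]^d} X_{\sigma_1(a), \ldots, \sigma_d(a)}.
$$
This is a contraction of $k^d$ copies of $X$ with $k$ determinants in each direction, so it is an invariant of degree $Nk$. At $X = I_N$ only the terms with $\sigma_1 = \cdots = \sigma_d$ survive. Thus $F_{d,k}(I_N)$ is the signed count of {\it Latin hypercubes}, the maps that are bijective on every slice.

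\begin{lemma}\label{lem:restrict}
Let $P$ be a homogeneous $\SL(N)^{\times d}$-invariant of degree $Nk$ on $(\CC^N)^{\otimes d}$ with $P(I_N) \ne 0$. Then $g_d(n,k) > 0$ for all $n \le N$.
\end{lemma}
\begin{proof}
For $X \in (\CC^n)^{\otimes d}$ put $Q(X) = P(X \oplus I_{N-n})$, where $\oplus$ is the block diagonal sum. Every $h \in \GL(N)$ is a scalar times an element of $\SL(N)$, so applying $h$ in one direction multiplies $P$ by $\det(h)^k$. Taking $h = \mathrm{diag}(h_0, 1, \ldots, 1)$, we see that applying $h_0 \in \GL(n)$ in one direction multiplies $Q$ by $\det(h_0)^k$. Hence $Q$ is a homogeneous invariant of degree $nk$, and $Q(I_n) = P(I_N) \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
The first implication is Lemma~\ref{lem:restrict} for $P = F_{d,k}$. The second is Theorem~\ref{thm:dim}~(iii) for $b = k^2$. Finally, $B_{d,k}$ gives $\delta_d(n) \le nk$ for all $n \le k^{d-1}$, and together with \eqref{eq:lower} this yields $C_{d,k}$ and $C'_{d,k-1}$.
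\end{proof}

\section{Explicit invariants}\label{sec:inv}
Here we prove Theorem~\ref{thm:pos}. Since $g_d(0,k) = g_d(1,k) = 1$, we assume $n \ge 2$. Throughout, $k$ is even, forms are in the variables $x_1, \ldots, x_n$, and a linear form is identified with its vector of coefficients.

\subsection{The hyperdeterminant of a determinant}
Let $Y$ be an $n \times n$ matrix of variables with rows $y_1, \ldots, y_n$. For forms $f_1, \ldots, f_n$ of degree $k$ define the number
\begin{equation}\label{eq:T}
T(f_1, \ldots, f_n) = k!^{-n}\, f_1(\partial_{y_1}) \cdots f_n(\partial_{y_n}) \det(Y)^k.
\end{equation}
For a linear form $t$ and a form $q$ of degree $k$ we have $t(\partial_y)^k q(y) = k!\, q(t)$. Therefore
$$
T(t_1^k, \ldots, t_n^k) = \det(t_1, \ldots, t_n)^k.
$$
The $k$-th powers span all forms of degree $k$, so the multilinear form $T$ is $\SL(n)$-invariant, and it is symmetric because $k$ is even. Up to a scalar, $T(f, \ldots, f)$ is Cayley's first hyperdeterminant \cite{cay} of the symmetric tensor $f$.

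\begin{lemma}\label{lem:det}
Let $z_1, \ldots, z_{k-1}$ be linear forms, and let $P_1, \ldots, P_r$ be disjoint, possibly empty, subsets of $[k-1]$. For each $i \in [r]$ let $h_i$ be a product of $|P_i| + 1$ linear forms, and put
$$
f_i = h_i \prod_{j \in [k-1] \setminus P_i} z_j.
$$
If $T(f_{i_1}, \ldots, f_{i_n}) \ne 0$ for some indices, not necessarily distinct, then $g_3(n,k) > 0$.
\end{lemma}
\begin{proof}
For $k \times k$ matrices $A_1, \ldots, A_n$ define
$$
\Phi(A_1, \ldots, A_n) = T(f_A, \ldots, f_A), \qquad f_A = \det(x_1 A_1 + \cdots + x_n A_n).
$$
This is a homogeneous polynomial of degree $nk$ on $\CC^n \otimes \CC^k \otimes \CC^k$, invariant under $\SL(n) \times \SL(k) \times \SL(k)$. By Proposition~\ref{prop:model} it suffices to show that $\Phi \ne 0$.

Let $f = s_1 f_1 + \cdots + s_r f_r$. As $T$ is symmetric, the coefficient of $s_{i_1} \cdots s_{i_n}$ in $T(f, \ldots, f)$ is a positive multiple of $T(f_{i_1}, \ldots, f_{i_n})$. So we can fix $s_1, \ldots, s_r \in \CC$ with $T(f, \ldots, f) \ne 0$, and it remains to write $f$ as $f_A$.

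Take the vertices $0, 1, \ldots, k-1$, with a loop of weight $z_j$ at each $j \ge 1$. For each $i$ add a directed cycle on $\{0\} \cup P_i$, and weight its edges by linear forms with product $(-1)^{|P_i|} s_i h_i$. (If $P_i$ is empty, this cycle is a loop at $0$; weights of parallel loops are added.) A cycle cover of this digraph consists of exactly one of the $r$ added cycles and the loops at the remaining vertices. Hence its weighted adjacency matrix, whose entries are linear forms, has determinant $f$.
\end{proof}

\subsection{Reduction modulo a prime}
For a polynomial $q$ let $\langle q \rangle$ denote its coefficient at $(x_1 \cdots x_n)^k$. Write $y \cdot x = \sum_c y_c x_c$.

\begin{lemma}[Glynn]\label{lem:glynn}
If $p = k+1$ is prime, then
$$
\det(Y)^k \equiv \big\langle (y_1 \cdot x)^k \cdots (y_n \cdot x)^k \big\rangle \pmod p.
$$
\end{lemma}
\begin{proof}
Work over $\overline{\mathbb{F}}_p$. The substitution $x_i \mapsto y_i \cdot x$ preserves the ideal $(x_1^p, \ldots, x_n^p)$. The degree $nk$ part of the quotient ring is the line spanned by $(x_1 \cdots x_n)^k$, and the right-hand side is the scalar by which the substitution acts on this line. So the right-hand side is multiplicative in $Y$. It agrees with $\det(Y)^k$ on diagonal matrices, hence on diagonalizable matrices, and these are Zariski dense.
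\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}~(i)]
Let $p = k+1$. The number $k!$ is invertible modulo $p$, and $f(\partial_y)(y \cdot x)^k = k!\, f(x)$ for every form $f$ of degree $k$. So \eqref{eq:T} and Lemma~\ref{lem:glynn} give
\begin{equation}\label{eq:modp}
T(f_1, \ldots, f_n) \equiv \langle f_1 \cdots f_n \rangle \pmod p
\end{equation}
as polynomials in the coefficients of the $f_i$. Write $n = a + b$ with $1 \le a, b \le k$. With indeterminates $u_{jc}$, for $j \in [k]$ and $c \in [n]$, put
$$
f = \prod_{j=1}^k \sum_{c \le a} u_{jc} x_c, \qquad f' = \prod_{j=1}^k \sum_{c > a} u_{jc} x_c.
$$
The monomial $\prod_{j,c} u_{jc}$ occurs in $\langle f^a f'^{\,b} \rangle$ with coefficient $(a!\, b!)^k$, which is prime to $p$. By \eqref{eq:modp}, the value of $T$ on $a$ copies of $f$ and $b$ copies of $f'$ is a nonzero polynomial in the $u_{jc}$, so it is nonzero for some complex $u_{jc}$. Now apply Lemma~\ref{lem:det} with $P_1 = \varnothing$ and $P_2 = [k-1]$. This choice allows $f_1$ and $f_2$ to be any two products of $k$ linear forms, so we may take $f_1 = f$ and $f_2 = f'$.
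\end{proof}

\subsection{Polarization}\label{sec:even}
For vector variables $t, z \in \CC^n$ let $z \cdot \partial_t = \sum_c z_c\, \partial / \partial t_c$. The next lemma is a classical fact about $\mathfrak{sl}(2)$.

\begin{lemma}\label{lem:pol}
Let $\varphi(t,z)$ be a polynomial, possibly in further variables, that is homogeneous of degree $v$ in $t$ and of degree less than $v$ in $z$. If $(z \cdot \partial_t) \varphi = 0$, then $\varphi = 0$.
\end{lemma}
\begin{proof}
The hypothesis says that $\varphi$ does not change when a multiple of its second argument is added to the first. So for $s \ne 0$,
$$
\varphi(t, z + st) = \varphi\big(t - s^{-1}(z + st),\, z + st\big) = (-s)^{-v} \varphi(z, z + st).
$$
The left side is a polynomial in $s$, while the right side contains only negative powers of $s$. Hence both vanish, and the constant term of the left side is $\varphi(t,z)$.
\end{proof}

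\begin{proof}[Proof of Theorem~\ref{thm:pos}~(ii)]
The hypothesis means $n(n-2) \le k-1$. So we can choose disjoint sets $P_1, \ldots, P_n \subseteq [k-1]$, each of size $n-2$. For variable linear forms $t_1, \ldots, t_n, z_1, \ldots, z_{k-1}$ put
$$
f_i = t_i^{\,n-1} \prod_{j \in [k-1] \setminus P_i} z_j.
$$
Start from the nonzero polynomial $T(t_1^k, \ldots, t_n^k) = \det(t_1, \ldots, t_n)^k$. Apply $z_j \cdot \partial_{t_i}$ once for each pair $(i,j)$ with $j \notin P_i$, in any order. Up to a positive factor, this operator replaces one factor $t_i$ in the $i$-th argument by $z_j$. So the final result is a positive multiple of $T(f_1, \ldots, f_n)$.

Just before the step $(i,j)$, the polynomial is homogeneous of degree at least $n$ in $t_i$ and of degree at most $n-1$ in $z_j$. By Lemma~\ref{lem:pol} it stays nonzero at every step. Hence $T(f_1, \ldots, f_n) \ne 0$ for some values of the $t_i$ and $z_j$, and Lemma~\ref{lem:det} applies.
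\end{proof}

\section{Degree bounds}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
(i) The lower bound is \eqref{eq:lower}, and $\delta_d(1) = 1$. Let $n \ge 2$ and $q = \lceil n^{2/(d-1)} \rceil$, so that $2 \le q \le n$. There is an odd prime $p$ with $q/2 \le p - 1 \le q$. Indeed, take $p = 3$ if $q = 2$; otherwise Bertrand's postulate gives a prime with $\lceil q/2 \rceil < p < 2 \lceil q/2 \rceil$. Put $k = p-1$. Then $n \le (2k)^{(d-1)/2}$, so $g_d(n,k) > 0$ by Theorems~\ref{thm:pos}~(i) and~\ref{thm:dim}~(iii). Hence $\delta_d(n) \le nk \le nq \le n^2$.

(ii) As $3$ and $5$ are prime, Theorem~\ref{thm:pos}~(i) gives $g_3(n,2) > 0$ for $n \le 4$ and $g_3(n,4) > 0$ for $n \le 8$. By symmetry, $g_3(n,4) > 0$ also for $8 \le n \le 16$. Thus $B_{3,2}$ and $B_{3,4}$ hold, and Theorem~\ref{thm:imp} gives $C_{d,2}$, $C_{d,4}$ and $C'_{d,3}$. This settles the ranges $1 < n \le 2^{d-1}$ and $3^{d-1} < n \le 4^{d-1}$, and the last assertion.

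Apart from $n = 1$, the remaining cases (including $n = 3^{d-1}$) have the form $n = k^{d-1} - j$ with $k \ge 2$ and $j \ge 0$, where either $j \le 1$, or $k$ is even and $j \le \sqrt{k} + 1$. In both situations $g_d(j,k) > 0$: the first is trivial, and the second follows from Theorems~\ref{thm:pos}~(ii) and~\ref{thm:dim}~(iii). By symmetry, $g_d(n,k) > 0$. Also
$$
j < 2k - 1 \le k^{d-1} - (k-1)^{d-1},
$$
so $\lceil n^{1/(d-1)} \rceil = k$, and \eqref{eq:lower} is an equality.
\end{proof}

The argument gives somewhat more than Theorem~\ref{thm:deg}.

\begin{corollary}\label{cor:more}
Let $d \ge 3$ be odd.

(i) $\delta_d(n) \le n \lceil n^{2/(d-1)} \rceil$ for all $n \ge 1$.

(ii) If $k$ is even, then $\delta_d(n) = nk$ for $k^{d-1} - \sqrt{k} - 1 \le n \le k^{d-1}$.

(iii) If $k + 1$ is an odd prime, then $\delta_3(n) = nk$ for all $(k-1)^2 < n \le k^2$.
\end{corollary}
\begin{proof}
Parts (i) and (ii) were shown above. In (iii) we have $k^2 - n \le 2k - 2$, so $g_3(n,k) = g_3(k^2 - n, k) > 0$ by Theorem~\ref{thm:pos}~(i), and \eqref{eq:lower} is an equality.
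\end{proof}

\begin{remark}
Other unconditional cases of positivity can be found in \cite{lzx, ay23}. The arguments here do not decide $A_{3,k}$ or $B_{3,k}$ for general even $k$.
\end{remark}

\end{document}
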